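\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ALG}{\textnormal{\textsc{Alg}}}
\newcommand{\HS}{\textnormal{\textsc{Hit}}}
\newcommand{\Link}{\textnormal{\textsc{Link}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\onopt}{\opt^{\mathrm{inc}}}
\newcommand{\offopt}{\opt^{\mathrm{off}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\rank}{rank}

\title{Online Dominating Set on Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the hereditary graph classes on which online Dominating Set has a constant competitive ratio against an optimal incremental algorithm. There are exactly two kinds of obstruction: half graphs, and graphs we call webs, which are built on nearly regular bipartite graphs without $4$-cycles. If both have bounded order in the class, a deterministic polynomial-time algorithm achieves a constant ratio. Otherwise no algorithm does, even with randomization. Half graphs alone decide whether the deterministic ratio is linear or $n^{1-\Omega(1)}$. The same classification holds for connected and total domination. For a class closed under subgraphs, the best strict deterministic ratio is, up to a logarithmic factor, the largest degree of a regular graph in the class. These results answer the structural question raised by Boyar, Eidenbenz, Favrholdt, Kotrb\v{c}\'{\i}k, and Larsen.

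We derive the classification from one for online Hitting Set, or equivalently online Set Cover. For that problem, we characterize the hereditary classes of set systems that admit a constant ratio, both when the set system is known in advance and when it is not.
\end{abstract}

\section{Introduction}

In \emph{Dominating Set} (DS), one looks for a smallest set $D$ of vertices of a graph such that every vertex outside $D$ has a neighbor in $D$. \emph{Connected} Dominating Set (CDS) asks in addition that $D$ be connected within each component of the graph. \emph{Total} Dominating Set (TDS) asks that every non-isolated vertex, whether in $D$ or not, have a neighbor in $D$.

We use the online model of Boyar et al.~\cite{BEFKL}. Vertices are revealed in sequence, each with its edges to earlier vertices. An algorithm may select any revealed vertex at any time, but it can never discard one. It is \emph{incremental} if its selection is feasible after every arrival. An online algorithm must be incremental and does not see the future. The benchmark $\onopt$ is the best incremental algorithm that knows the whole input, so a comparison with it isolates the cost of not knowing the future. An algorithm $\ALG$ is \emph{$c$-competitive} on a class of graphs if there is a constant $\alpha$ such that $\ALG(G)\le c\cdot\onopt(G)+\alpha$ for every graph $G$ in the class and every arrival order. It is \emph{strictly} $c$-competitive if we can take $\alpha=0$. For randomized algorithms, we use the expected cost on inputs fixed in advance.

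For DS, Boyar et al.\ showed that the best deterministic ratio is $2$ on trees, about $n/4$ on bipartite and on general graphs with $n$ vertices, and $\Theta(\Delta)$ on graphs of maximum degree $\Delta$. They asked whether it is constant on planar graphs and, more broadly, exactly which structural properties make the problem solvable. Harutyunyan, Pankratov, and Racicot~\cite{HPR} asked for the structural obstacles in a related model. Doron-Arad, Gal, and Naor~\cite{DGN} recently extended the bound $O(\Delta)$ to weighted graphs and obtained the ratio $O(\log^2\Delta)$ with randomization. Against the unrestricted optimum $\offopt$, the structural question has a short answer. Large induced stars rule out a constant ratio~\cite{BEFKL}, and without them the greedy algorithm achieves one~\cite{DKS}.

Incremental domination is a covering problem~\cite{DGN}, which leads to online Hitting Set, the dual form of online Set Cover. This problem has been studied with the set system known in advance~\cite{AAABN} and with the sets revealed only on arrival~\cite{BN}. Work on structured set systems has produced sufficient conditions for a logarithmic ratio, such as the colorings of Even and Smorodinsky~\cite{ES} and the sparse Delaunay graphs of Zhou, Cao, and Zhang~\cite{ZCZ}. We know of no earlier characterization of the hereditary classes with a constant ratio, either for Hitting Set or for domination against $\onopt$.

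We give such characterizations for both problems. A class of graphs is \emph{hereditary} if it is closed under induced subgraphs. Our results for graphs are collected in Table~\ref{tab:graphs}. The first obstruction, the half graph, is behind the linear lower bound in~\cite{BEFKL}. The second, the web, is of a different nature, since a web can have arbitrarily large girth. The main theorem says that \emph{every} web of large order is hard, and that there is no third obstruction. Planar graphs have no $6$-regular subgraph, so the ratio is constant for them. It is also constant on the graphs of Pyber, R\"odl, and Szemer\'edi~\cite{PRS}, which have unbounded average degree but no regular subgraph of degree at least $3$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
Hereditary graph class & Ratio & Reference\\
\hline\hline
Bounded half graphs, bounded webs & $O(1)$ & Theorem~\ref{thm:main}\\
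\hline
Bounded half graphs, unbounded webs & unbounded, $n^{1-\Omega(1)}$ & Theorem~\ref{thm:main}\\
\hline
Unbounded half graphs & $\Theta(n)$ & Theorem~\ref{thm:main}\\
\hline\hline
Bounded twin-width & $O(1)$ or $\Theta(n)$ & Corollary~\ref{cor:linear}\\
\hline
Subgraph-closed, largest regular degree $r$ & $[\Omega(r/\log r);O(r)]$ & Theorem~\ref{thm:regular}\\
\hline
\end{tabular}
\caption{The best strict deterministic ratio against $\onopt$ for each of DS, CDS, and TDS. The first three rows cover all hereditary classes. Randomization never turns an unbounded ratio into a constant one.}
\label{tab:graphs}
\end{table}

For set systems, the corresponding obstructions are \emph{ladders} and \emph{meshes} (Theorem~\ref{thm:unknown}). When the set system is known in advance, meshes remain hard, while ladders are replaced by certain trees of sets (Theorem~\ref{thm:known}). In each of the two models, deterministic, randomized, and fractional algorithms achieve a constant ratio on the same classes.

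\section{Preliminaries}

Given an order of the vertices of a graph, $N^-(v)$ denotes the set of neighbors of $v$ that precede $v$. A set can be the output of an incremental algorithm for DS exactly when it meets $\{v\}\cup N^-(v)$ for every $v$. We write $\onopt_C$ and $\onopt_T$ for the benchmarks for CDS and TDS when the variant needs to be shown.

A \emph{set system} is a finite set of \emph{points} together with a finite indexed family of subsets. It \emph{contains} every system that can be obtained from it by deleting sets, deleting points, and renaming. A class of set systems is \emph{hereditary} if it is closed under containment.

An input $I$ for online Hitting Set lists some of the nonempty sets of a system, each at most once and in any order. We call these sets \emph{requests}. The algorithm selects points irrevocably, and each request must contain a selected point before the next one arrives. A request is \emph{critical} if it contains no selected point when it arrives. The benchmark $\opt(I)$ is the least number of points that hit all requests. Unless we say otherwise, the algorithm knows only the class and the requests so far.

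A \emph{fractional} algorithm deterministically maintains nondecreasing weights in $[0,1]$ on the points, and it must bring the weight of each request to at least $1$. Its cost is the total weight. The selection probabilities of a randomized algorithm form a fractional algorithm of the same cost. Lower bounds for fractional algorithms therefore also apply to randomized ones.

\begin{definition}
A \emph{$k$-ladder} has points $x_1,\dots,x_k$ and sets $S_1,\dots,S_k$, where $x_j\in S_i$ if and only if $i\le j$. A ladder contained in an input is \emph{descending} if its sets arrive in the order $S_1,\dots,S_k$.

A \emph{$k$-mesh} is a system with a nonempty set $A$ of points and a family $B$ of at most $|A|$ sets, in which every point lies in exactly $k$ sets, every set has at most $10k$ points, and any two sets share at most one point.
\end{definition}

For example, the axis-parallel lines of the grid $\{1,\dots,k\}^k$ form a $k$-mesh.

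\begin{definition}
A \emph{half graph of order $k$} has vertices $a_1,\dots,a_k,b_1,\dots,b_k$, where $a_j$ is adjacent to $b_i$ if and only if $i\le j$. The $b_i$ form an independent set, and the $a_j$ form either an independent set or a clique.

A \emph{$k$-web} is a graph whose vertices can be ordered, and partitioned into a set $A$ and an independent set $B$, so that the sets $N^-(b)$, $b\in B$, form a $k$-mesh with point set $A$.
\end{definition}

The incidence graph of a mesh is a web. In general, a web may also have edges inside $A$, and edges from vertices of $B$ to later vertices of $A$. We call $k$ the \emph{order} of a $k$-ladder, $k$-mesh, or $k$-web. A class has \emph{bounded webs} if the orders of the webs in it are bounded, and similarly for the other obstructions.

\section{The Cost of Hitting Sets Online}

\subsection{Inputs without ladders and meshes}
\label{sec:upper}

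We begin with what can be done by excluding ladders alone. The argument is an online form of the progressive exploration of Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST}. A \emph{group} is a nonempty set of critical requests. It is \emph{served} if some selected point lies in all its members.

\begin{lemma}
\label{lem:ladder}
Let $R_0,\dots,R_k$ be critical requests, in order of arrival. If $\{R_0,\dots,R_{s-1}\}$ is served before $R_s$ arrives, for each $s=1,\dots,k$, then the input contains a descending $k$-ladder.
\end{lemma}
\begin{proof}
Let $x_s$ be a point of $R_0\cap\dots\cap R_{s-1}$ selected before $R_s$ arrives. Since $R_s,\dots,R_k$ are critical, none of them contains $x_s$. Take $S_i=R_{i-1}$.
\end{proof}

\begin{proposition}
\label{prop:poly}
For every $k$, some deterministic algorithm selects at most $(k\cdot\opt(I))^k$ points on every input $I$ without a descending $k$-ladder.
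\end{proposition}
\begin{proof}
After each critical request, serve every group of size at most $k$ that has a common point. By Lemma~\ref{lem:ladder}, no point lies in $k+1$ critical requests. Hence there are $N\le k\cdot\opt(I)$ critical requests, and at most $N^k$ groups are considered.
\end{proof}

To make the cost linear, we will serve a group only if its members are pairwise \emph{linked}. A request is retired once it has taken part in many linking steps, so that there are few such groups. If many requests are retired, we want to find a mesh. The difficulty is that a point may lie in arbitrarily many retired requests, and single incidences cannot be deleted when passing to a subsystem. We handle this by running the same procedure at a sequence of growing scales. Each scale supplies the bound needed to analyze the previous one, and the costs of the scales form a geometric series.

Fix $k\ge2$. By Ramsey's theorem, there is an $M$ such that every $2$-coloring of the triples of an $M$-set has $k+1$ elements whose triples all have the same color. One can take $M=2^{2^{O(k)}}$~\cite{ER}. Let $g\ge k$ be an integer; we use $g=k$ except in Section~\ref{sec:known}. For $j\ge1$, put
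\[
\varepsilon=\frac1{(k+1)M^{k+1}},\qquad
\theta=(3/\varepsilon)^k,\qquad
T_j=\theta^{\,j+gk},\qquad
Q_j=T_j^{\,g}.
\]

The algorithm $\Link$ ignores requests that are not critical. For each \emph{scale} $j\ge1$ separately, it keeps a set of linked pairs of critical requests, initially empty, and a \emph{load} for each critical request, initially $0$. A critical request is \emph{active} at scale $j$ while its load is less than $T_j$, and \emph{retired} afterwards. Let $\act_j(x)$ be the set of requests that contain $x$ and are active at scale $j$. A group is \emph{linked} if all its pairs are linked, and \emph{scattered} if none of them is.

When a critical request arrives, $\Link$ selects one of its points. It then applies the following rules, for any scale $j$ and point $x$, until neither applies.
\begin{itemize}
\item[(L)] If $\act_j(x)$ includes at least $\varepsilon Q_j^k$ scattered groups of size $k$, then select $x$, link all pairs in $\act_j(x)$, and add $1$ to the load of each member of $\act_j(x)$.
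\item[(S)] If, for some $s\in\{1,\dots,k\}$, $\act_j(x)$ includes at least $\varepsilon Q_j^s$ linked groups of size $s$ that are not served, then select $x$.
\end{itemize}
When (L) is applied, we call $x$ a \emph{witness} at scale $j$. The set $\act_j(x)$ just before the application is its \emph{patch}, and the scattered groups of size $k$ in the patch at that time are its \emph{cores}.

A selected point lies in no later critical request, so each rule is applied at most once for each point and scale. Let $N$ be the number of critical requests. Both rules require $|\act_j(x)|\ge\varepsilon Q_j$. Hence only $O(\log N)$ scales are used, and the algorithm runs in polynomial time for fixed $k$. Moreover, each request belongs to at most $T_j$ patches at scale $j$, so
\begin{equation}
\label{eq:patches}
\text{there are at most } \frac{NT_j}{\varepsilon Q_j} \text{ witnesses at scale } j.
\end{equation}
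The analysis is organized around the invariant
\begin{equation}
\label{eq:inv}
|\act_j(x)|<Q_j\quad\text{for all $j$ and $x$, at all times.}
\end{equation}

A \emph{chain} at scale $j$ is a sequence $R_0,\dots,R_k$ of critical requests, in order of arrival, such that $\{R_0,\dots,R_{s-1}\}$ is linked before $R_s$ arrives, for each $s=1,\dots,k$.

\begin{lemma}
\label{lem:chains}
If $|\act_j(x)|=Q_j$ at some time, then $\act_j(x)$ includes more than $k\varepsilon Q_j^{k+1}$ chains.
\end{lemma}
\begin{proof}
Write $Q=Q_j$. Each of the $Q$ requests has been active ever since it arrived. Color a triple of them red if its first two members were linked before the third arrived, and blue otherwise. Every $M$-subset includes a monochromatic $(k+1)$-subset. A given $(k+1)$-subset lies in at most a fraction $(M/Q)^{k+1}$ of the $M$-subsets. Thus there are at least $(Q/M)^{k+1}=(k+1)\varepsilon Q^{k+1}$ monochromatic $(k+1)$-subsets.

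In a blue one, the first $k$ members formed a scattered group in $\act_j(x)$ just before the last member arrived. Rule (L) was not applicable at that moment. So each choice of the last member gives fewer than $\varepsilon Q^k$ blue subsets, and there are fewer than $\varepsilon Q^{k+1}$ in total. The red subsets are chains.
\end{proof}

\begin{lemma}
\label{lem:inv}
If the input contains no descending $k$-ladder, then \eqref{eq:inv} holds.
\end{lemma}
\begin{proof}
Otherwise, some $\act_j(x)$ reaches size $Q=Q_j$. Fix $s\in\{1,\dots,k\}$ and count the chains in it for which $\{R_0,\dots,R_{s-1}\}$ is not served before $R_s$ arrives. There are at most $Q^{k+1-s}$ choices for $R_s,\dots,R_k$. Since (S) was not applicable just before $R_s$ arrived, there are then fewer than $\varepsilon Q^s$ choices for the other members. Summing over $s$ gives fewer than $k\varepsilon Q^{k+1}$ chains. By Lemma~\ref{lem:chains}, some chain has not been counted, and Lemma~\ref{lem:ladder} applies to it.
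\end{proof}

The next lemma is the main step. Like Lemma~\ref{lem:chains}, it uses only rule (L). We isolate cores by sampling, in the manner of Clarkson and Shor~\cite{CS}, and we let the sampling probabilities depend on the degrees in order to even these out, as is done for graphs in~\cite{CJMM}. A related alternative between dense pieces and induced subgraphs without $4$-cycles appears in the work of Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST}.

\begin{lemma}
\label{lem:retire}
If \eqref{eq:inv} holds and the input $I$ contains no $k$-mesh, then $N\le 2Q_1\opt(I)$.
\end{lemma}
\begin{proof}
Let $Z_j$ be the set of requests that are retired at scale $j$ at the end. We will prove that
\begin{equation}
\label{eq:rec}
\varepsilon|Z_j|-|Z_{j+1}|\le(\varepsilon/3)^jN\qquad\text{for all } j\ge1.
\end{equation}
Multiply \eqref{eq:rec} by $\varepsilon^{-j}$ and sum over $j$. Since $Z_j$ is empty for large $j$, the sum telescopes to $|Z_1|\le N\sum_{j\ge1}3^{-j}=N/2$. So at least $N/2$ requests are active at scale $1$ at the end. No point lies in $Q_1$ of them, and the lemma follows.

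Suppose that \eqref{eq:rec} fails for some $j$. Write
\[
T=T_j,\qquad Q=Q_j,\qquad Q'=Q_{j+1},\qquad K=(3/\varepsilon)^j,\qquad \Gamma=TQ^{k-1}.
\]
We consider the witnesses and cores at scale $j$ and construct a $k$-mesh.

Cores of different witnesses share at most one request, because all pairs in the earlier patch were linked before the later core was formed. Patches have size less than $Q$. Hence each request belongs to at most $\Gamma$ cores. Counting loads also shows that there are at least $|Z_j|T/Q$ witnesses, and thus at least $\varepsilon|Z_j|\Gamma$ cores.

Form a hypergraph whose vertices are the critical requests outside $Z_{j+1}$ and whose edges are the cores disjoint from $Z_{j+1}$. It has at least $(\varepsilon|Z_j|-|Z_{j+1}|)\Gamma>N\Gamma/K$ edges. Repeatedly delete a vertex of degree less than $\Gamma/K$, together with its edges. This leaves a nonempty hypergraph $H$ in which
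\[
\Gamma/K\le\deg(R)\le\Gamma\qquad\text{for every vertex } R.
\]
By \eqref{eq:inv} at scale $j+1$, every point lies in fewer than $Q'$ of the requests that are vertices of $H$.

Choose a random set $U$ of vertices of $H$ by including each $R$ independently with probability
\[
p_R=\frac{\deg(R)}{4\Gamma Q'}\in\Big[\frac1{4KQ'},\frac1{4Q'}\Big].
\]
An edge $C$ with witness $x$ is \emph{exposed} if the members of $U$ that contain $x$ are exactly the members of $C$. The probability $\pi_C$ of this event satisfies
\begin{equation}
\label{eq:pi}
\pi_C\ge\frac34\prod_{R\in C}p_R\ge\frac34(4KQ')^{-k}.
\end{equation}
Put $y=k/(2\Gamma Q')$. We have $K^k=\theta^j$ and $Q'/Q=\theta^g$, so $\Gamma Q'=\theta^g(KQ')^k$. Since $\theta^g\ge8^k\ge k4^k$, it follows that $y\le\pi_C$. For each edge $C$, toss an independent coin with success probability $y/\pi_C$, and \emph{keep} $C$ if it is exposed and its coin succeeds. Every edge is kept with probability exactly $y$. As $y\deg(R)=2kp_R$, the expected number of kept edges is
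\[
\frac yk\sum_R\deg(R)=2\,\E|U|.
\]

Let $m=10k$. Call a kept edge \emph{crowded} if one of its members belongs to at least $m$ other kept edges. Distinct kept edges have distinct witnesses. Fix an edge $C$, a member $R\in C$, and $m$ further edges through $R$, such that all $m+1$ witnesses are distinct. These edges are disjoint apart from $R$. If all are kept, then all their members lie in $U$ and all their coins succeed. By \eqref{eq:pi}, this has probability at most $p_R\,(4y/(3p_R))^{m+1}$. Using $m!\ge(m/e)^m$, the probability that $C$ is kept and crowded is therefore at most
\[
\sum_{R\in C}\frac{\deg(R)^m}{m!}\,p_R\Big(\frac{4y}{3p_R}\Big)^{m+1}
=\frac{4ky}3\cdot\frac{(8k/3)^m}{m!}
\le\frac{4ky}3\Big(\frac34\Big)^{10k}<\frac y2 .
\]
So the expected number of kept edges that are not crowded exceeds $\E|U|$. Fix an outcome in which their number exceeds $|U|$, and let $A$ be the set of their witnesses.

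We have $|A|>|U|$. Every point of $A$ lies in exactly $k$ members of $U$, because its core is exposed. Two points of $A$ lie together in at most one member of $U$. No member of $U$ contains more than $10k$ points of $A$, because no edge used is crowded. Thus $A$ and $U$ form a $k$-mesh, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:link}
For every $k\ge2$, there is a constant $c_k=2^{2^{O(k)}}$ such that $\Link(I)\le c_k\opt(I)$ for every input $I$ that contains no descending $k$-ladder and no $k$-mesh.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:inv}, \eqref{eq:inv} holds. At scale $j$, a request is thus linked to at most $T_jQ_j$ others, and at most $N(T_jQ_j)^{s-1}$ groups of size $s$ ever become linked. An application of (S) with parameter $s$ serves at least $\varepsilon Q_j^s$ of them for the first time. So there are at most $NT_j^{s-1}/(\varepsilon Q_j)$ such applications. Together with \eqref{eq:patches}, this bounds the number of selections at scale $j$ by
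\[
\frac{(k+1)NT_j^{k-1}}{\varepsilon Q_j}=\frac{(k+1)N}{\varepsilon T_j}\le 2^{-j}N.
\]
One further point is selected for each critical request. By Lemma~\ref{lem:retire}, $\Link(I)\le2N\le4Q_1\opt(I)$. Finally, $Q_1=(3/\varepsilon)^{k^2(k^2+1)}=2^{2^{O(k)}}$.
\end{proof}

\subsection{Ladders and meshes}

We now show that both obstructions are hard. For ladders, the familiar halving adversary suffices; compare~\cite{ES}.

\begin{lemma}
\label{lem:halving}
For every fractional algorithm and every $\ell$, there is an input $I$ contained in the $2^\ell$-ladder with $\opt(I)=1$ on which the cost is at least $\ell/2$.
\end{lemma}
\begin{proof}
Request a set of $2^\ell$ points. Then, $\ell$ times, split the last request into two equal parts and request the lighter one. The $\ell$ discarded parts are disjoint, and each has weight at least $1/2$.
\end{proof}

A mesh has no large nested sets. Instead, we halve a random set of points repeatedly and use requests that happen to lie inside the surviving part. For the application to webs, the requests must respect a prescribed order. We therefore let each point go through the halving steps at its own pace.

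\begin{lemma}
\label{lem:mesh}
For every $c$, the following holds for all sufficiently large $k$. Let $(A,B)$ be a $k$-mesh with any linear order on $B$. There are a number $\nu\ge1$, a random set $A_0\subseteq A$, and a random subfamily $B'\subseteq B$ such that the sets $b\cap A_0$, $b\in B'$, listed in the order of $B$, form an input $I$ with these properties.
\begin{enumerate}[(i)]
\item $\E\,\opt(I)\le2\nu$.
\item Every fractional algorithm has expected cost at least $c\nu$ on $I$. This holds even if it knows the ordered mesh and $A_0$ in advance and is told the name $b$ of each request.
\item The least number of sets of $B$ needed to cover $A_0$ has expectation at most $4\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an integer $L\ge4$ such that $L\ge16c\lambda$, where $\lambda=\lceil\ln(4L^2)\rceil$. Throughout, $k$ is large in terms of $L$. Put
\[
\mu=4L,\qquad \delta=2^{-L},\qquad p_i=\frac{2^{-i}}{20k}\quad(0\le i\le L),\qquad \nu=p_L|A|.
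\]
Some set of the mesh has at least $k$ points, and the other sets through these points are all distinct. Hence $|A|\ge|B|\ge k(k-1)$, and $\nu\ge1$.

Include each point in $A_0$ independently with probability $p_0$. Give each point $L$ independent fair coins, and let $A_i$ consist of the points of $A_0$ whose first $i$ coins show heads. Thus $\Pr[a\in A_i]=p_i$.

For each point $a$, divide the $k$ sets containing $a$ into consecutive \emph{blocks} $1,\dots,L$ of size $\lfloor k/L\rfloor$ or $\lceil k/L\rceil$, following the order of $B$. For $b\in B$ and $1\le i\le L$, let $b^i$ consist of the points $a\in b$ for which $b$ is in block $i$ of $a$. Put
\[
k_i=\lceil k/L\rceil,\quad f_i=\lambda2^{L-i}\quad(1\le i\le L),\qquad\qquad
b^0=b,\quad k_0=k,\quad f_0=\mu2^L.
\]
For $0\le i\le L$, call $b$ \emph{$i$-eligible} if
\[
|b^i|\ge\delta k,\qquad |b\cap A_0|=f_i,\qquad\text{and}\qquad b\cap A_0\subseteq b^i\cap A_i .
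\]
If $|b^i|\ge\delta k$, the probability of this event is
\[
\binom{|b^i|}{f_i}p_i^{f_i}(1-p_0)^{|b|-f_i}\ge\frac12\Big(\frac{\delta kp_i}{f_i}\Big)^{f_i},
\]
and the right-hand side is positive and independent of $k$. On the other hand,
\[
y_{b,i}=\frac{\mu p_i|b^i|}{k_if_i}
\]
is $O(1/k)$. Using an independent coin for each pair $(b,i)$, we can therefore declare some of the $i$-eligible sets \emph{$i$-marked}, so that each $b$ with $|b^i|\ge\delta k$ is $i$-marked with probability exactly $y_{b,i}$. Let $B'$ consist of the sets that are $i$-marked for some $i\ge1$. The $0$-marked sets are used only for (iii).

We record two facts. First, given that $b$ is $i$-marked, $b\cap A_0$ is a uniformly random $f_i$-subset of $b^i$. So if $a\in b^i$ and $|b^i|\ge\delta k$, then
\begin{equation}
\label{eq:cond}
\Pr[\,b\text{ is $i$-marked}\mid a\in A_i\,]=\frac{y_{b,i}f_i}{|b^i|\,p_i}=\frac{\mu}{k_i}.
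\end{equation}
Given $a\in A_i$, these events are independent for different $b$, since the sets through $a$ have no other point in common. The number $d_i(a)$ of $i$-marked sets containing $a$ is then binomial with mean at most $\mu$.

Second, let $m_i$ be the number of $i$-marked sets, where $i\ge1$. The sum of $|b^i|$ over all $b$ with $|b^i|\ge\delta k$ is at most $k_i|A|$. It is at least $(\lfloor k/L\rfloor-\delta k)|A|\ge k_i|A|/2$, because $|B|\le|A|$ and $\delta\le1/(4L)$. Since $p_i/f_i=p_L/\lambda$, we get
\begin{equation}
\label{eq:mi}
\frac{\mu\nu}{2\lambda}\le\E\,m_i\le\frac{\mu\nu}{\lambda}.
\end{equation}

For (i), take $A_L$ and one point from each request that misses $A_L$. Given that $b$ is $i$-marked, it misses $A_L$ with probability $(1-2^{i-L})^{f_i}\le e^{-\lambda}$. By \eqref{eq:mi}, the expected number of points taken is at most $\nu+L\mu\nu e^{-\lambda}\le2\nu$.

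For (ii), let $w_i(a)$ be the weight of $a$ once all requests up to the end of block $i$ of $a$ have been processed. Put $w_0(a)=0$ and $W_i=\sum_{a\in A_i}w_i(a)$. For $i\ge1$, an $i$-marked request lies inside $A_i$, and it is in block $i$ of each of its points. It has weight at least $1$ once processed. Using $z\le2^z$ and $w_i(a)\le1$, we obtain
\[
m_i\le\sum_{a\in A_i}w_i(a)d_i(a)\le2\mu W_i+\sum_{a\in A_i}2^{d_i(a)-2\mu}.
\]
Since $\E[2^{d_i(a)}\mid a\in A_i]\le e^\mu$, the last sum has expectation at most $2^L\nu(e/4)^{4L}\le2^{-L}\nu\le\mu\nu/(4\lambda)$. With \eqref{eq:mi}, this gives $\E\,W_i\ge\nu/(8\lambda)$.

Whether a set $b$ is requested depends on the coins of $a$ only if $a\in b$. If $b$ is in block $j$ of $a$, it depends only on the first $j$ of these coins. Hence the increment $u_j(a)=w_j(a)-w_{j-1}(a)\ge0$ is independent of coins $j+1,\dots,L$ of $a$. For $i\ge j$, it follows that
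\[
\E\big[u_j(a)\,\mathbf 1_{a\in A_i}\big]\le2^{j-i}\,\E\,u_j(a).
\]
Summing over all $a$ and all $1\le j\le i\le L$ shows that $\sum_{i=1}^L\E\,W_i$ is at most twice the expected cost. The expected cost is thus at least $L\nu/(16\lambda)\ge c\nu$.

For (iii), take the $0$-marked sets and one set for each point of $A_0$ that they do not cover. The expected number of $0$-marked sets is at most $\mu p_0|A|/f_0=\nu$. The sets of size less than $\delta k$ have total size at most $\delta k|A|$, so at most $2\delta|A|$ points lie in more than $k/2$ of them. In expectation, at most $2\nu$ of these points belong to $A_0$. By \eqref{eq:cond}, any other point, given that it is in $A_0$, is uncovered with probability at most $(1-\mu/k)^{k/2}\le2^{-L}$. Such points contribute at most $\nu$, for a total of $4\nu$.
\end{proof}

\begin{theorem}
\label{thm:unknown}
For online Hitting Set on a hereditary class $\CC$ of set systems, the following are equivalent.
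\begin{enumerate}[(i)]
\item $\CC$ has bounded ladders and bounded meshes.
\item Some deterministic polynomial-time algorithm is strictly $O(1)$-competitive on $\CC$.
\item Some fractional algorithm is $O(1)$-competitive on $\CC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:link} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that a fractional algorithm always has cost at most $c\cdot\opt(I)+\alpha$, where $\alpha\ge0$. Lemma~\ref{lem:halving} bounds the ladders in $\CC$. On the inputs of Lemma~\ref{lem:mesh}, the expected cost is at most $(2c+\alpha)\nu$, so that lemma bounds the meshes.
\end{proof}

\subsection{Set systems known in advance}
\label{sec:known}

In the model of Alon et al.~\cite{AAABN}, the algorithm is given the set system, and only the choice and order of the requests are hidden. A ladder is then harmless, since its last point hits every set. This subsection identifies the obstruction that takes its place. It is not needed for the results on graphs.

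A \emph{$k$-tree} in a set system is a rooted tree with all leaves at depth $k$, whose non-root nodes are labeled with sets of the system, subject to two conditions. The sets on each path from the root to a leaf have a common point, and the sets at the children of an internal node cannot be hit by $k$ points. This is a finite analogue of Shelah's tree property~\cite{Sh}, and we use the associated rank as in Littlestone's mistake-bound algorithm~\cite{Li}.

We also use the net theorem of Haussler and Welzl~\cite{HW}, in the following weak form. If a system has VC-dimension at most $d$ and its points have nonnegative weights summing to $1$, then the sets of weight at least $\eta$ can be hit by $O_d(\eta^{-2})$ points. If a system contains no $k$-mesh, then both it and its dual have VC-dimension less than $k^k$, since otherwise it would contain the grid mesh.

\begin{theorem}
\label{thm:known}
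For online Hitting Set on a hereditary class $\CC$, with the set system known in advance, the following are equivalent. The constants in (ii) and (iii), including the additive ones, depend only on $\CC$.
\begin{enumerate}[(i)]
\item $\CC$ has bounded meshes, and for some $k$, no member of $\CC$ has a $k$-tree.
\item Some deterministic algorithm is $O(1)$-competitive on $\CC$.
\item Some fractional algorithm is $O(1)$-competitive on $\CC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). Assume (iii). Lemma~\ref{lem:mesh}, with the restriction of the mesh to $A_0$ as the known system, shows that the meshes are bounded. Hence so is the VC-dimension. Given a $k$-tree, walk down from the root, each time requesting a child whose set currently has weight less than $1/2$. If we reach a leaf, the cost is at least $k/2$. If we get stuck when the total weight is $W$, then $O(W^2)$ points hit the sets at all children by the net theorem, so $W=\Omega(\sqrt k)$. In both cases, one point hits all requests. Thus $k$ is bounded, and (i) holds.

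Now assume (i). A tree of larger order can be truncated, so we may fix $k\ge2$ such that the members of $\CC$ have no $k$-tree and no $k$-mesh. Let $X$ be the point set of the given system. For nonempty $V\subseteq X$, let $\rank(V)$ be the largest depth of a labeled tree, with all leaves at that depth, that satisfies the two conditions above with the common points lying in $V$. Then $0\le\rank(V)<k$. The sets $S$ with $V\cap S\ne\emptyset$ and $\rank(V\cap S)\ge\rank(V)$ can be hit by a set $\sigma(V)$ of at most $k$ points. Indeed, they would otherwise be the children of the root in a deeper tree for $V$.

We modify $\Link$. It first selects $\sigma(X)$. At scale $j$, write $T=T_j$, $Q=Q_j$, and $\eta=\varepsilon(\varepsilon/T^2)^{k-1}$. When a patch $P$ is created, choose a smallest $Y(P)\subseteq P$ with the following property: for each point $x$ and time $t$, if at least $\eta Q$ members of $P$ contain $x$ and arrived after $t$, then one of these members is in $Y(P)$. Replace (S) by the following rule, applied whenever it selects something new.
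\begin{itemize}
\item[(S$'$)] Suppose that patches $P_1,\dots,P_s$ at this scale, with $1\le s<k$, have at least $\eta Q$ members in common. If $R_i\in Y(P_i)$ for each $i$ and $V=R_1\cap\dots\cap R_s$ is nonempty, select $\sigma(V)$.
\end{itemize}

We claim that \eqref{eq:inv} still holds. Suppose that $F=\act_j(x)$ reaches size $Q$. For a chain $R_0,\dots,R_k$ in $F$ and $1\le s<k$, let $P_s$ be the patch that first linked $R_0$ and $R_s$. It was created between the arrivals of $R_s$ and $R_{s+1}$. Call a patch \emph{large} if it has at least $\varepsilon Q/T$ members in $F$. There are at most $T^2/\varepsilon$ large patches.

For each $s$, the number of chains for which $P_s$ is not large is at most $Q\cdot T\cdot(\varepsilon Q/T)\cdot Q^{k-1}=\varepsilon Q^{k+1}$, as we see by choosing $R_0$, then $P_s$, then $R_s$, and then the rest. By Lemma~\ref{lem:chains}, at least $\varepsilon Q^{k+1}$ chains have only large patches. Hence at least $\eta Q^{k+1}$ chains have the same sequence $P_1,\dots,P_{k-1}$. Among these chains, each position takes at least $\eta Q$ different values.

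The values of $R_0$ show that these patches have at least $\eta Q$ members in common. For $1\le s<k$, the values of $R_s$ show that $Y(P_s)$ has a member $R'_s$ that contains $x$ and, if $s>1$, arrived after $P_{s-1}$ was created. Let $R'_k$ be any value of $R_k$. Put $V_0=X$ and $V_s=R'_1\cap\dots\cap R'_s$. All these sets contain $x$. For $s=1,\dots,k$, the set $\sigma(V_{s-1})$ was selected before the critical request $R'_s$ arrived, so $\rank(V_s)<\rank(V_{s-1})$. This gives $\rank(V_k)<0$, a contradiction, and the claim follows.

It remains to bound the cost. The subsets of $P$ that $Y(P)$ must hit form a system of VC-dimension at most $k^k$. To see this, note that if they shatter a family of requests, then the points alone shatter that family without its earliest member. As $|P|<Q$, the net theorem gives $|Y(P)|=O_k(\eta^{-2})$. A patch shares at least $\eta Q$ members with at most $T/\eta$ patches. So the number of points selected by (S$'$) for a fixed $P_1$, plus one for its witness, is bounded by a polynomial in $T$ that depends only on $k$. Choose $g\ge k$ so that this polynomial is at most $T^{g-2}$ for all $T\ge2$. By \eqref{eq:patches}, scale $j$ then costs at most $N/(\varepsilon T_j)\le2^{-j}N$. By Lemma~\ref{lem:retire}, the total cost is at most $k+2N\le k+4Q_1\opt(I)$. This proves (ii).
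\end{proof}

\section{The Cost of Dominating Online}

We first relate the three domination problems to each other and to Hitting Set. The first item below is an incremental use of the connecting argument in~\cite[Theorem~1]{BEFKL}.

\begin{lemma}
\label{lem:variants}
The following hold on any class of graphs.
\begin{enumerate}[(i)]
\item An incremental algorithm for DS can be turned into one for CDS with at most three times the cost. If the former is online, so is the latter.
\item A (strictly) $c$-competitive algorithm for CDS or TDS, with $c\ge1$, yields a (strictly) $3c$-competitive algorithm for DS.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), simulate the DS algorithm and copy its selections. Suppose that a component of the current graph includes several components of the selected set. Since that set is dominating, two of them are joined by a path with at most two inner vertices. Select these vertices, and repeat. Each such step lowers the number of components of the selected set, and each copied selection raises it by at most one. So there are no more steps than copied selections.

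For (ii), a CDS algorithm is also a DS algorithm, and $\onopt_C\le3\,\onopt$ by (i). A TDS algorithm becomes a DS algorithm if we also select every $v$ with $N^-(v)=\emptyset$, and there are at most $\onopt$ such vertices. Moreover, $\onopt_T\le2\,\onopt$: for each vertex of an incremental dominating set, add its first neighbor as soon as there is one. The resulting ratio is $2c+1\le3c$.
\end{proof}

\begin{lemma}
\label{lem:reduce}
Let $\HS$ be a deterministic online algorithm for Hitting Set that selects only points of requests it has seen. For each of DS, CDS, and TDS, there is an online algorithm $\ALG$ with the following property. On a graph $G$, it passes to $\HS$ an input $I$ consisting of the sets $N^-(v)$, $v\in B$, in order of arrival, where $B$ is an independent set of $G$, and
\[
\opt(I)\le\onopt(G),\qquad \ALG(G)\le6\,\HS(I)+3\,\onopt(G).
\]
\end{lemma}
\begin{proof}
Suppose that $v$ arrives, that $N^-(v)\ne\emptyset$, and that no vertex of $N^-(v)$ is selected. Then put $v$ in $B$, select $v$, pass $N^-(v)$ to $\HS$, and copy the selections of $\HS$. If instead $N^-(v)=\emptyset$, then for DS we select $v$, and for TDS we select the first neighbor of $v$ when it arrives. Every incremental algorithm must make these last selections. In both cases, the solution is feasible after every arrival.

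The set $B$ is independent, because its vertices are selected on arrival. Every request is critical for $\HS$, so $|B|\le\HS(I)$. The cost is thus at most $2\,\HS(I)+\onopt(G)$. An incremental total dominating set hits all requests. So does an incremental dominating set, once each of its vertices in $B$ has been replaced by an earlier neighbor; the vertices removed lie in no request. Hence $\opt(I)\le\onopt(G)$. For CDS, apply Lemma~\ref{lem:variants}(i) to the DS algorithm and use $\onopt\le\onopt_C$.
\end{proof}

\subsection{Hereditary classes}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\GG$ be a hereditary class of graphs. For each of DS, CDS, and TDS, the following hold against $\onopt$.
\begin{enumerate}[(i)]
\item If $\GG$ has bounded half graphs and bounded webs, then a deterministic polynomial-time algorithm is strictly $O(1)$-competitive on $\GG$.
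\item If $\GG$ has unbounded half graphs or unbounded webs, then no algorithm, deterministic or randomized, is $O(1)$-competitive on $\GG$.
\item If $\GG$ has bounded half graphs, then the best strict deterministic ratio on graphs of $\GG$ with at most $n$ vertices is $O(n^{1-\beta})$ for some $\beta>0$. Otherwise, it is $\Theta(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with the upper bounds. Suppose that $\GG$ has no half graph of order $h$, and let $k\ge4^h$. Consider the input $I$ of Lemma~\ref{lem:reduce} for some $G\in\GG$. Since $B$ is independent, no point of a request belongs to $B$.

Suppose that $I$ contains a descending $k$-ladder, with points $x_j$ and sets coming from $N^-(b_1),\dots,N^-(b_k)$. Every $x_j$ precedes $b_1$, and hence every $b_i$. So $x_j$ is adjacent to $b_i$ exactly when $i\le j$. By Ramsey's theorem, $h$ of the $x_j$ form a clique or an independent set. Together with the corresponding $b_j$, they induce a half graph of order $h$, which is impossible.

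Using the algorithm of Proposition~\ref{prop:poly} as $\HS$, we therefore get $\ALG(G)=O(\onopt(G)^k)$. Since also $\ALG(G)\le n$, we have $\ALG(G)=O(n^{1-1/k})\cdot\onopt(G)$. This is the first part of (iii). The bound $O(n)$ in its second part is trivial.

For (i), choose $k$ so that, in addition, $\GG$ has no $k$-web. A $k$-mesh contained in $I$ would give an induced $k$-web in $G$, with the arrival order as its order. Hence Theorem~\ref{thm:link} applies to $I$, and we can use $\Link$ as $\HS$.

For the lower bounds, it suffices by Lemma~\ref{lem:variants}(ii) to consider DS. Suppose first that $\GG$ contains a half graph of order $k$. We use the three-layer construction of~\cite{BEFKL}. Present $b_1$ and then all the $a_j$, which are interchangeable at this point. Then present $b_2,\dots,b_k$. The neighborhood of $b_i$ is obtained from that of $b_{i-1}$ by dropping one vertex, a selected one if possible. For each $i\ge2$, the algorithm must select $b_i$ or have a selected vertex in its neighborhood. In the latter case, a selected vertex is dropped in the next step, or is the one left at the end. Including $b_1$, the algorithm thus selects at least $k$ of the $2k$ vertices, while $\{b_1,a_k\}$ is an incremental dominating set. This completes (iii).

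Against a randomized algorithm, take $k=2^\ell$ and start in the same way. Then present only vertices with neighborhoods of sizes $k/2,k/4,\dots,1$. Each time, keep the half with the smaller expected number of selected vertices. For each of these vertices except the last, the vertex itself and the half of its neighborhood dropped next account for at least $1/2$ in the expected cost. That cost is at least $(\ell-1)/2$, while $\onopt\le2$.

Finally, suppose that $\GG$ has unbounded webs. Given $c$, take a $k$-web in $\GG$ with $k$ large, with parts $A$ and $B$. Apply Lemma~\ref{lem:mesh} to its mesh, ordered as in the web. Let $S\subseteq B$ be a smallest set with $A_0\subseteq\bigcup_{b\in S}N^-(b)$, chosen as a function of $A_0$. Present $S$ first, and then $A_0\cup(B'\setminus S)$ in the order of the web. The graph $G$ presented is an induced subgraph of the web, so $G\in\GG$.

As $B$ is independent, the earlier neighbors of $b\in B'\setminus S$ in this input are exactly the points of its request. So $S$ together with a hitting set for the requests is an incremental dominating set, and $\E\,\onopt(G)\le6\nu$.

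Any online DS algorithm $\ALG$ gives an algorithm for these requests that knows the web and $A_0$. When $b$ is requested, advance the simulation of $\ALG$ until $b$ has been processed. Then $\ALG$ has selected a point of the request or $b$ itself. In the first case, select that point. In the second case, select any point of the request and charge it to $b$. The cost is at most $\ALG(G)$. By Lemma~\ref{lem:mesh}(ii), $\E\,\ALG(G)\ge c\nu$. Since $\nu\ge1$ and $c$ is arbitrary, (ii) follows.
\end{proof}

Webs can be excluded for many dense classes at once. A class has \emph{linear neighborhood complexity} if there is a $c$ such that, in each of its graphs and for each nonempty vertex set $X$, there are at most $c|X|$ different sets $N(v)\cap X$. All classes of bounded twin-width have this property (see~\cite{BFLP}), and they include the classes of bounded clique-width and the proper minor-closed classes.

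\begin{corollary}
\label{cor:linear}
On a hereditary class of linear neighborhood complexity, the best strict deterministic ratio for DS, CDS, and TDS is $O(1)$ if the class has bounded half graphs, and $\Theta(n)$ otherwise.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to bound the webs. Consider a $k$-web in the class with $k\ge4$. Include each vertex of $B$ in $X$ independently with probability $4/k$. Call $a\in A$ \emph{visible} if at least two of its $k$ later neighbors in $B$ belong to $X$. By Chebyshev's inequality, this has probability at least $1-4/9>1/2$. If $a$ precedes a visible vertex $a'$, then $a$ is adjacent to at most one of the later neighbors of $a'$ in $B$. So visible vertices have distinct neighborhoods in $X$. Taking expectations gives $|A|/2\le4c|B|/k$, and hence $k\le8c$.
\end{proof}

\subsection{Subgraph-closed classes}

When edges may also be deleted, a single parameter governs the ratio, and the bounds are much closer. We use the following theorem of Chakraborti, Janzer, Methuku, and Montgomery~\cite{CJMM}. There is a constant $c_0>0$ such that every graph with average degree $d$ and maximum degree at most $2d$ has an $r$-regular subgraph for every positive integer $r\le c_0d$.

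\begin{theorem}
\label{thm:regular}
Let $\GG$ be closed under subgraphs, and consider DS, CDS, or TDS. If the largest degree of a regular graph in $\GG$ is $r\ge2$, then the best strict deterministic ratio is $O(r)$ and $\Omega(r/\log r)$, with absolute constants. If $\GG$ contains regular graphs of arbitrarily large degree, then no randomized algorithm is $O(1)$-competitive on $\GG$.
\end{theorem}
\begin{proof}
For the upper bound, let $t=\lceil2(r+1)/c_0\rceil$ and use Lemma~\ref{lem:reduce} with the following algorithm. When a critical request arrives, select one of its points and give the request $t$ tokens. Then, while some unselected point lies in $t$ requests that still have tokens, select it and take one token from each of these requests.

Let $N\ge1$ be the number of critical requests. At most $N$ points are paid for with tokens, so the cost is at most $2N$. Join each of these points to the $t$ requests that paid for it. The result is isomorphic to a subgraph of $G$, with at most $2N$ vertices and maximum degree at most $t$. If at least half of the requests had spent all their tokens, its average degree would be at least $t/2$. It would then have an $(r+1)$-regular subgraph, which is impossible. So at least $N/2$ requests have tokens at the end. No point ever lies in more than $t$ requests with tokens, since a selected point lies in no later critical request. Hence $N\le2t\cdot\opt(I)$, and the ratio is $O(r)$.

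For the lower bound, it again suffices to consider DS, and we may assume that $r$ is large. Take an $r$-regular graph in $\GG$ with $n$ vertices. Put $q=(4\ln r)/r$. Any family of at most $n$ vertex sets, each of size at least $r/4$, can be hit by at most
\[
qn+ne^{-qr/4}=O(n\log r/r)
\]
vertices: sample the vertices with probability $q$, and add one for each set missed. In particular, there is a dominating set $S$ of this size. Let $(A,B)$ be a maximum cut with $|B|\ge n/2$. Every vertex of $B$ has at least $r/2$ neighbors in $A$.

Present $S$ and then $A\setminus S$, with all edges among these vertices. Then, while some unpresented vertex of $B$ has at least $r/4$ unselected neighbors in $A$, present it with edges to these neighbors only. Each such arrival forces a new selection. Let $m$ be the final cost of the algorithm. At most $m$ vertices are presented in the last stage. Each vertex of $B$ that is never presented has more than $r/4$ selected neighbors, so there are at most $4m$ of them. Thus $n/2\le|S|+5m$, and $m=\Omega(n)$. On the other hand, $S$ together with a hitting set for the neighborhoods presented in the last stage is an incremental dominating set of size $O(n\log r/r)$.

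If $r$ is unbounded, these inputs rule out a constant deterministic ratio, even with an additive constant. By Theorem~\ref{thm:main}(i) and (ii), they then rule out a constant randomized ratio as well.
\end{proof}

\section{Conclusion and Open Problems}

On a hereditary class, ignorance of the future is expensive for one of two reasons. In a half graph, the algorithm fails to identify a single good vertex. In a web, it fails to identify a good set of vertices spread over the whole graph. If neither happens at arbitrarily large order, then knowing the future is worth only a constant factor. Neither planarity nor bounded average degree is needed for this, and randomization does not move the boundary. For Hitting Set, advance knowledge of the set system changes the first obstruction and leaves the second as it is.

The general classification is qualitative. The constant in Theorem~\ref{thm:link} is doubly exponential in $k$, while our lower bound for $k$-meshes grows very slowly. Is there an algorithm whose ratio is polynomial in the largest order of a ladder or mesh? For subgraph-closed classes, we do not know whether the logarithmic factor in Theorem~\ref{thm:regular} can be removed. We have also not addressed the gap between $\Delta/2$ and $\Delta$ left in~\cite{BEFKL}.

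Our upper bounds hold for all arrival orders, including the always-connected orders of~\cite{BEFKL}, in which every prefix induces a connected graph. The half graph inputs are always-connected, but the inputs built from webs and from regular graphs need not be. It remains open whether this restriction on the adversary enlarges the family of classes with a constant ratio. Finally, all our results are for unit costs, and a classification for the weighted problem of~\cite{DGN} may require further obstructions.

\end{document}
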